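# One Fermat number suffices: a short proof of the Just–Pollack theorem on multiplicative orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just and Pollack proved that for almost all positive integers $A$ there are infinitely many primes $p$ with $\operatorname{ord}_p(A)>\operatorname{ord}_p(2)$. We give a one-page proof, in the style of Euclid, from quadratic reciprocity and the Chinese remainder theorem. It also sharpens their bound for the exceptional set. We then give short proofs of their other order-dominance theorems.

## 1. Introduction

Write $\operatorname{ord}_p(a)$ for the order of $a$ in $\mathbb F_p^\times$. A pair $(A,B)$ is *order-dominant* if $\operatorname{ord}_p(A)>\operatorname{ord}_p(B)$ for infinitely many primes $p$. Let $F_j=2^{2^j}+1$, and let $\left(\frac{\cdot}{\cdot}\right)$ be the Jacobi symbol.

The headline result of Just and Pollack [JP, Theorem 2] is that **$(A,2)$ is order-dominant for all positive integers $A$ outside a set of density zero.** We prove it in the following stronger form.

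**Theorem 1.**

**(a)** Let $A$ be a positive integer with $\left(\frac{A}{F_j}\right)=-1$ for at least one $j\ge2$. Then $\operatorname{ord}_p(A)/\operatorname{ord}_p(2)$ is an even integer for infinitely many primes $p$. In particular, $(A,2)$ is order-dominant.

**(b)** For $x\ge16$, the hypothesis of (a) fails for fewer than $44x/\log_2x$ positive integers $A\le x$. Here $\log_2$ is the logarithm to base 2.

### Previous work

Under the Generalized Riemann Hypothesis, every multiplicatively independent pair is order-dominant (Järviniemi [J]). I know of two unconditional proofs of the density-zero theorem.

1. **Just and Pollack** [JP, §3] show that $(A,2)$ is order-dominant if $\left(\frac{A}{F_j}\right)=-1$ for *infinitely many* $j$. This is a condition on the tail of a sequence whose preperiod depends on $A$, so its failures are hard to count. They use Carmichael's function, the Brun–Titchmarsh inequality, a factorization $A=ps$ in two ranges, and character sums. They obtain $O(x(\log\log x)^3/\log x)$ exceptions up to $x$.

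2. **Konyagin and Pollack** [KP, Theorem 1.1] prove a criterion for general pairs, involving an auxiliary prime $q$ and a Wieferich-type condition. By $q$-adic lifting, they construct two numbers $A^{2K}-B$ and $A^{2K'}-B$ whose valuations differ by one at $q$ and agree at finitely many other prescribed primes. With the large sieve and the prime number theorem for progressions, they obtain $O(x^{1/2}\log x)$ exceptions for each fixed $B$ [KP, final remark].

### What is new

The new point is Theorem 1(a): a *single* Fermat number suffices. Instead of taking primes that divide $F_j$, we fix $j$ and take primes that divide
$$\frac{(2A^n)^{2^j}+1}{F_j}.$$
For each $j$, the hypothesis is now a congruence condition satisfied by about half of all $A$. The moduli are pairwise coprime, so the Chinese remainder theorem does the counting. The proof needs no sieve, character sum estimate or $q$-adic lifting. It needs no result on the distribution of primes, not even Dirichlet's theorem.

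The bound in (b) improves that of [JP]. It is weaker than that of [KP], which we do not reprove. We bypass the auxiliary count of "anti-elite" integers in [JP].

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 reprove Theorems 1 and 3 of [JP]. There the method is that of Banaszak [B] and [JP], and only the streamlining is new. The appendix covers the separate Theorem 4 of [JP], for which I claim no new idea.

## 2. Proof of Theorem 1

We use two standard facts. Write $\langle a\rangle$ for the subgroup of $\mathbb F_p^\times$ generated by $a$.

**(R)** For a fixed integer $a\neq0$ and odd $m>0$, the symbol $\left(\frac am\right)$ depends only on $m$ modulo $4|a|$. This is a form of quadratic reciprocity.

**(G)** Let $r$ be prime, let $a\in\mathbb F_p^\times$, and let $b\in\langle a\rangle$. If $b$ is an $r$th power in $\mathbb F_p^\times$ and $a$ is not, then $\operatorname{ord}_p(a)/\operatorname{ord}_p(b)$ is an integer divisible by $r$.

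Indeed, in the cyclic group $\mathbb F_p^\times$ the index of $\langle b\rangle$ is divisible by $r$, while the index of $\langle a\rangle$ is not. This way of comparing orders is implicit in [B] and is used in [JP] and [KP].

### Proof of (a)

Put $k=2^j$ and $F=F_j=2^k+1$. Since $\left(\frac AF\right)=-1$, the numbers $A$ and $F$ are coprime. Given $y$, let $M$ be the product of the primes up to $y$ that do not divide $A$. Choose $n\ge1$ with $A^n\equiv1\pmod{FM}$, and set
$$N=(2A^n)^k+1 .$$
Then
$$N\equiv F\pmod{FM}\qquad\text{and}\qquad N\equiv1\pmod{4A}.$$
The first congruence gives $N=Fm$ with $m\equiv1\pmod M$. The second gives $\left(\frac AN\right)=1$, by (R). Hence $\left(\frac Am\right)=-1$, so some prime $p\mid m$ has $\left(\frac Ap\right)=-1$. This prime divides neither $A$ nor $M$, so $p>y$.

In $\mathbb F_p^\times$ the element $z=2A^n$ satisfies $z^{2^j}=-1$, so it has order $2^{j+1}$. This has two consequences.

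- Since $j\ge2$, we have $p\equiv1\pmod 8$. So $2$ is a square modulo $p$.
- Since $A$ is a nonsquare, $\langle A\rangle$ has odd index, and so contains every element whose order is a power of 2. Thus $z\in\langle A\rangle$, and $2=zA^{-n}\in\langle A\rangle$.

By (G), $\operatorname{ord}_p(A)/\operatorname{ord}_p(2)$ is an even integer. As $y$ was arbitrary, there are infinitely many such $p$. ∎

### Proof of (b)

Let $j\ge2$. Modulo any prime factor of $F_j$, the number $2$ has order $2^{j+1}$. So the $F_j$ are pairwise coprime, and every prime factor of $F_j$ is $1$ modulo $2^{j+1}$. There are at most $2^j$ such factors, so
$$\sigma_j:=\sum_{p\mid F_j}\frac1p\le\frac1{2^{j+1}}\sum_{i=1}^{2^j}\frac1i\le\frac{j+1}{2^{j+1}},\qquad\text{and hence}\qquad\sum_{j\ge2}\sigma_j\le1 .$$

Since $F_j\equiv5\pmod{12}$, we have $\left(\frac3{F_j}\right)=-1$. So the character $\left(\frac{\cdot}{F_j}\right)$ takes the value $-1$ on exactly $\varphi(F_j)/2$ residue classes. The proportion of the remaining classes modulo $F_j$ is
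$$1-\frac{\varphi(F_j)}{2F_j}\le\frac{1+\sigma_j}2\le\frac{e^{\sigma_j}}2 .$$

Choose $J\ge2$ with $2^J\le\log_2x<2^{J+1}$, and put $Q=\prod_{2\le j<J}F_j$. Then $Q\le F_0F_1\cdots F_{J-1}=2^{2^J}-1<x$. By the Chinese remainder theorem, the integers failing the hypothesis of (a) lie in at most $e\,2^{2-J}Q$ classes modulo $Q$. Each class contains at most $2x/Q$ positive integers up to $x$. So the number of failures up to $x$ is at most
$$2e\,2^{2-J}x<\frac{16e\,x}{\log_2x}<\frac{44x}{\log_2x}.\qquad∎$$

This completes the proof of the Just–Pollack theorem.

**Example.** Since $\left(\frac{97}{17}\right)=-1$, the pair $(97,2)$ is order-dominant. Neither criterion of [JP] for pairs $(A,2)$ applies here, because $97\equiv1\pmod8$ and $97$ is on their list of anti-elite numbers. Our criterion does not cover $(17,2)$, which is settled in [KP].

## 3. The explicit families

**Theorem 2** ([JP, Theorem 1]). Let $A,B>1$ be integers.

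1. If $A$ is odd, and $\left(\frac{-B(1-B)}A\right)=-1$ or $\left(\frac{1-B}A\right)=-1$, then $(A,B)$ is order-dominant.
2. If $B$ is odd, then $(2,B)$ is order-dominant.
3. If $A$ is odd and $A\not\equiv1\pmod8$, then $(A,2)$ is order-dominant.
4. If $\gcd(A,B)=1$ and $B>A^4$, then $(-A,B)$ is order-dominant.

In [JP], part 1 also assumes that $B$ is odd. Without that assumption, part 3 becomes a special case of part 1.

*Proof.* Let $a,c,d$ be integers with $|a|>1$ and with $s=c+d$ coprime to $a$. Given an integer $y\ge4$, let $M$ be the largest divisor of $y!$ coprime to $a$. Choose an even $n>0$ with $a^n\equiv1\pmod{|s|M}$, and put
$$m=\frac{ca^n+d}{s}=1+ct,\qquad\text{where } t=\frac{a^n-1}{s}\in M\mathbb Z .$$
If $a$ is odd, then $4\mid M$, so $m\equiv1\pmod4$.

Suppose that $m$ is odd and $\left(\frac a{|m|}\right)=-1$. Then $m$ has a prime factor $p$ with $\left(\frac ap\right)=-1$, and $p>y$ because $p\nmid aM$. For each choice of $a,c,d$ below, the congruence $ca^n+d\equiv0\pmod p$ shows that $B\in\langle a^2\rangle$. So $\operatorname{ord}_p(a)>\operatorname{ord}_p(B)$ by (G). It remains to check the supposition in each case.

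*Part 1.* Take $a=A$. Take $(c,d)=(1,-B)$ under the first hypothesis, and $(c,d)=(-B,1)$ under the second. In both cases $\left(\frac{ds}A\right)=-1$, and in particular $s$ is coprime to $A$. Since $m\equiv1\pmod4$ and $sm\equiv d\pmod A$, quadratic reciprocity gives
$$\left(\frac A{|m|}\right)=\left(\frac mA\right)=\left(\frac{ds}A\right)=-1.$$

*Part 2.* Take $(a,c,d)=(2,4,-B)$. Then $t$ is odd, so $m\equiv5\pmod8$ and $\left(\frac2{|m|}\right)=-1$.

*Part 3.* For $B=2$, the symbols in part 1 are $\left(\frac2A\right)$ and $\left(\frac{-1}A\right)$. They are both $1$ only if $A\equiv1\pmod8$.

*Part 4.* Take $(a,c,d)=(-A,A^4,-B)$. Then $t<0$, so $m<0$. Also $4A\mid A^4t$, since either $A$ is even or $4\mid t$. Thus $|m|\equiv-1\pmod{4A}$, and (R) gives
$$\left(\frac{-A}{|m|}\right)=\left(\frac{-A}{4A-1}\right)=\left(\frac{-4A}{4A-1}\right)=\left(\frac{-1}{4A-1}\right)=-1.\qquad∎$$

## 4. The cubic family

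**Theorem 3** ([JP, Theorem 3]). Let $A$ be an integer with $3\nmid A$ and $A^2\not\equiv1\pmod9$. Then $\operatorname{ord}_p(A)/\operatorname{ord}_p(-3)$ is an integer divisible by $3$ for infinitely many primes $p$. Both $(A,-3)$ and $(A,3)$ are order-dominant.

Let $\omega=(-1+\sqrt{-3})/2$. We use cubic reciprocity in the following form [IR, Chapter 14, Theorem 1, with $l=3$]: if $\mu\in\mathbb Z[\omega]$ is a nonunit coprime to $A$ with $\mu\equiv1\pmod3$, then $\left(\frac A\mu\right)_3=\left(\frac\mu A\right)_3$. We also use $\left(\frac\omega A\right)_3=\omega^{(A^2-1)/3}$, which follows from the definition of the symbol by multiplicativity.

The choice of $\mu$ below removes three steps from the proof in [JP]: the split by the parity of $A$, the supplementary law for $1-\omega$, and Hensel's lemma.

*Proof.* Given an integer $y\ge3$, put $n=y!$ and
$$\mu=\omega^2\bigl(1-A^n\sqrt{-3}\bigr).$$
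Since $A^n\equiv1\pmod3$ and $1-\sqrt{-3}=-2\omega$, we have $\mu\equiv1\pmod3$. Also $\mu\equiv\omega^2\pmod A$. Therefore
$$\left(\frac A\mu\right)_3=\left(\frac{\omega^2}A\right)_3=\omega^{2(A^2-1)/3}\ne1 .$$
So $A$ is a noncube modulo some prime factor of $\mu$, and hence modulo the rational prime $p$ below it. In particular $p\nmid2A$.

Now $p$ divides the norm of $\mu$, which is $1+3A^{2n}$. If $p\le y$, then $p-1\mid n$ and this norm is $4$ modulo $p$, which is impossible. So $p>y$. Finally, $-3\equiv A^{-2n}\pmod p$ is a cube lying in $\langle A\rangle$, so (G) applies with $r=3$. The claim about $(A,3)$ follows from $\operatorname{ord}_p(3)\le2\operatorname{ord}_p(-3)$. ∎

## Appendix. Equal orders in imaginary quadratic fields

For completeness, here is the remaining principal theorem of [JP]. The proof is a condensed form of theirs, which builds on Schinzel and Wójcik [SW].

**Theorem 4** ([JP, Theorem 4]). Let $\mathcal O$ be the ring of integers of an imaginary quadratic field. Let $\alpha,\beta\in\mathcal O$ be nonzero and not roots of unity. Then $\alpha$ and $\beta$ generate the same subgroup of $(\mathcal O/P)^\times$ for infinitely many prime ideals $P$.

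*Proof.* We may assume $\alpha\ne\beta$. Write $\mathrm N$ for the norm and $\Delta<0$ for the discriminant. Since $\mathrm N\alpha,\mathrm N\beta>1$,
$$D:=\mathrm N(\bar\alpha\beta-1)=\mathrm N(\alpha-\beta)+(\mathrm N\alpha-1)(\mathrm N\beta-1)>\mathrm N(\alpha-\beta).$$

Let $S$ be any finite set of nonzero prime ideals, and put $\mathfrak m=(\alpha-\beta)\prod_{P\in S}P$. By Dirichlet's theorem, there is a prime $\ell>D$ with $\ell\equiv-1$ modulo $|\Delta|\cdot\#(\mathcal O/\mathfrak m)^\times$. Since $\Delta<0$, this prime is inert, so $\alpha^\ell\equiv\bar\alpha\pmod\ell$. Hence $\xi=\alpha^\ell\beta-1$ satisfies $\mathrm N\xi\equiv D\pmod\ell$.

If $P\in S$ divides $\xi$, then $P\nmid\alpha$, and $\alpha\xi\equiv\beta-\alpha$ modulo $P^{v_P(\alpha-\beta)+1}$. So $v_P(\xi)=v_P(\alpha-\beta)$. The part $I$ of $(\xi)$ supported on $S$ therefore satisfies
$$\mathrm NI\le\mathrm N(\alpha-\beta)<D<\ell,$$
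and so $\mathrm NI\not\equiv\mathrm N\xi\pmod\ell$. Thus some prime $P\notin S$ divides $\xi$ and has $\mathrm NP\not\equiv1\pmod\ell$. Modulo this $P$, the elements $\alpha$ and $\beta\equiv\alpha^{-\ell}$ generate the same subgroup. ∎

## References

[B] G. Banaszak, *Mod $p$ logarithms $\log_23$ and $\log_32$ differ for infinitely many primes*, Ann. Math. Sil. **12** (1998), 141–148.

[IR] K. Ireland and M. Rosen, *A Classical Introduction to Modern Number Theory*, 2nd ed., Springer, 1990.

[J] O. Järviniemi, *Equality of orders of a set of integers modulo a prime*, arXiv:1912.02554.

[JP] M. Just and P. Pollack, *Variations on a theme of Schinzel and Wójcik*, arXiv:2102.00370. Published as *Comparing multiplicative orders mod $p$, as $p$ varies*, New York J. Math. **27** (2021), 600–614. Theorem numbers refer to the arXiv version.

[KP] S. Konyagin and P. Pollack, *A problem in comparative order theory*, arXiv:2107.08998.

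[SW] A. Schinzel and J. Wójcik, *On a problem in elementary number theory*, Math. Proc. Cambridge Philos. Soc. **112** (1992), 225–232.
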